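\documentclass{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Minimal Shot Noise in Tunneling through a Coulomb-Coupled Quantum Dot Array}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}

We determine how far Coulomb repulsion can suppress the shot noise of sequential tunneling through $N$ parallel quantum dots. For two dots the Fano factor never falls below the non-interacting limit $1/2$, whereas three dots can break it. At large bias the smallest Fano factor is $2^{-N+O(\ln^2N)}$. At a finite bias $v=eV/k_BT$ every array obeys a bound which is stronger than the thermodynamic uncertainty relation for $v\ge10$. The optimum is $2/v+8\ln v/v^2+O(v^{-2})$, and $O(\ln v)$ dots suffice to reach it. All results are derived analytically from the master equation.

\paragraph{Introduction}

The Fano factor $\alpha=S(0)/2eI$ measures how regularly electrons pass a conductor \cite{BLA00}. For one level between two barriers the Pauli principle reduces it at most to $1/2$ \cite{CHE91}. Kie{\ss}lich \emph{et al.} \cite{KIE02,KIE03} applied the master equation approach of \cite{HER93} to parallel quantum dots (QDs). Without interaction they found that $\alpha$ is the current-weighted mean of the single-QD values, which implies $\alpha\ge1/2$. For two interacting QDs they obtained numerically a dip caused by Coulomb correlations. This raises the question of how deep such a dip can be in an array.

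Values below $1/2$ are known when other ingredients are added, such as internal scattering \cite{EGU94}, a vibrational mode \cite{HAU06}, or external feedback \cite{BRA10,WAG17}. The best dependence on the number of QDs that we know of belongs to coherent chains in series. There $\alpha\sim N^{-1.86}$ was found by numerical optimization \cite{MEI26}, and $N^{-2}$ was proved to be the optimal order without interaction \cite{YAO26}. Two general lower bounds hold for rate equations. One is the inverse number of states \cite{ALD87,BAR15a,PIE16}, here $2^{-N}$. The other is the thermodynamic uncertainty relation (TUR) $\alpha\ge2k_BT/eV$ \cite{BAR15b,GIN16}. Both are approached by rings with freely chosen rates. An array, however, has only $O(N^2)$ parameters for its $2^N$ states, and its rates are tied to Fermi functions.

Here we show that pairwise repulsion alone attains the first bound up to a subexponential factor. We also show that the second bound acquires a logarithmic correction, whose coefficient we find exactly. In the optimal arrays one QD carries the current and the others act as a counter which delays the next electron. The constructions borrow ideas from Brownian computation \cite{BEN82}, constraint logic \cite{HEA05}, long transients in symmetric networks \cite{HAK88}, and feedback by a capacitively coupled QD \cite{STR13}.

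\paragraph{Model}

We use the model of \cite{KIE02} for $N$ non-degenerate QD states with occupations $n_i\in\{0,1\}$. Energies are measured in units of $k_BT$ from the emitter Fermi energy:
\begin{equation}
E(\mathbf n)=\sum_iE_in_i+\sum_{i<j}U_{ij}n_in_j+\text{const},\qquad U_{ij}\ge0 .
\label{eq:energy}
\end{equation}
Let $\Delta_i=E_i+\sum_{j\ne i}U_{ij}n_j$ be the level of QD $i$. With $f(\Delta)=1/(1+e^\Delta)$ and $v=eV/k_BT>0$, put $f_E^i=f(\Delta_i)$ and $f_C^i=f(\Delta_i+v)$. Contact $\nu=E,C$ fills QD $i$ at the rate $\Gamma_\nu^if_\nu^i$ and empties it at the rate $\Gamma_\nu^i(1-f_\nu^i)$. The constants $\Gamma_E^i>0$ and $\Gamma_C^i\ge0$ do not depend on energy, and there is no tunneling between QDs. The case $f_C^i=0$ treated in \cite{KIE02} is denoted by $v=\infty$. With $\Gamma^i=\Gamma_E^i+\Gamma_C^i$, the stationary particle current through QD $i$ is
\[
J_i=\Gamma_E^i\langle f_E^i-n_i\rangle=\Gamma_C^i\langle n_i-f_C^i\rangle
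=\frac{\Gamma_E^i\Gamma_C^i}{\Gamma^i}\langle f_E^i-f_C^i\rangle\ge0 .
\]
We assume $J=\sum_iJ_i=I/e>0$.

Let $\alpha_{\min}(N,v)$ be the infimum of $\alpha$ over all $E_i$, $U_{ij}$ and $\Gamma_\nu^i$. It does not increase with $N$, since idle QDs can be added. By continuity it is unchanged if all $U_{ij}$ and $\Gamma_C^i$ are required to be positive. We will prove the following, where $C$ is an absolute constant:
\begin{align}
&\alpha_{\min}(2,v)\ge\tfrac12\quad\text{for all }v,\qquad\alpha_{\min}(3,\infty)\le\tfrac{107}{243}<\tfrac12,
\label{eq:few}\\
&2^{-N}\le\alpha_{\min}(N,\infty)\le2^{-N+C\ln^2N}\quad\text{for }N\ge2,
\label{eq:size}\\
&\alpha_{\min}(N,v)\ge\frac2v+\frac{8\ln(v-4)-13}{v^2}\quad\text{for all $N$ and }4<v<\infty,
\label{eq:lower}\\
&\alpha_{\min}(N,v)=\frac2v+\frac{8\ln v}{v^2}+O(v^{-2})\quad\text{as }v\to\infty,\text{ uniformly in }N\ge C\ln v .
\label{eq:bias}
\end{align}
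The left inequality in (\ref{eq:size}) is the known bound mentioned above.

\paragraph{Theory}

Consider a finite Markov process with a single closed class of states. A transition $\tau$ has the rate $W_\tau$, transfers the charge $q_\tau$, and carries the stationary flux $\rho_\tau$, so that $J=\sum_\tau\rho_\tau q_\tau$. Unless stated otherwise we count at the collector. For a function $\phi$ of the state put $g_\tau=q_\tau+\phi(\text{end of }\tau)-\phi(\text{start of }\tau)$. Stationarity gives, for every $\phi$,
\begin{equation}
\sum_\tau\rho_\tau g_\tau=J .
\label{eq:mean}
\end{equation}
We choose $\phi$ to solve the Poisson equation
\begin{equation}
\sum_{\tau\text{ starting at }\mathbf n}W_\tau g_\tau=J\quad\text{for all states }\mathbf n,
\label{eq:poisson}
\end{equation}
whose only solvability condition is (\ref{eq:mean}). The transferred charge plus $\phi-Jt$ is then a martingale with jumps $g_\tau$. Since $\phi$ is bounded, the variance of the charge grows at the rate
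\begin{equation}
D=\sum_\tau\rho_\tau g_\tau^2,\qquad\text{and}\qquad\alpha=D/J .
\label{eq:noise}
\end{equation}
This standard representation gives the left side of (\ref{eq:size}) at once. Decompose the flux into simple cycles $c$ with weights $\rho_c\ge0$ and integer charges $q_c$. Each cycle has at most $2^N$ steps, so the Cauchy--Schwarz inequality yields $D\ge2^{-N}\sum_c\rho_cq_c^2\ge2^{-N}J$.

\medskip
\emph{Two QDs.} For $N=2$ the Fermi functions of one QD are affine in the occupation of the other. Let $\delta_\nu^i$ be the decrease of $\Gamma_\nu^if_\nu^i$ when the other QD is filled. Then $\phi=g_1n_1+g_2n_2$ solves (\ref{eq:poisson}) provided that
\[
\Gamma^ig_i+(\delta_E^j+\delta_C^j)g_j=\Gamma_C^i+\delta_C^j,\qquad(i,j)=(1,2),(2,1).
\]
This system is regular because $0\le\delta_E^j+\delta_C^j<\Gamma^j$. Let $a_\nu^i$ be the sum of the fluxes in both directions between QD $i$ and contact $\nu$. Eq.~(\ref{eq:noise}) becomes
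\begin{equation}
\alpha=\frac1J\sum_{i=1,2}\left[a_E^ig_i^2+a_C^i(1-g_i)^2\right],
\end{equation}
which extends the two-QD expression of \cite{KIE02} to any interaction strength. Since $a_\nu^i\ge J_i$ and $g^2+(1-g)^2\ge1/2$, the first part of (\ref{eq:few}) follows.

\medskip
\emph{Lower bound at finite bias.} By continuity we may take all $\Gamma_C^i>0$. A \emph{bond} of QD $i$ is a pair of states which differ only in $n_i$. Let their stationary probabilities be $P_0$ and $P_1$. Dropping the index $i$, the fluxes along and against the bias are
\[
\rho_E^+=\Gamma_Ef_EP_0,\quad\rho_E^-=\Gamma_E(1-f_E)P_1,\quad
\rho_C^+=\Gamma_C(1-f_C)P_1,\quad\rho_C^-=\Gamma_Cf_CP_0 .
\]
Put $j_\nu=\rho_\nu^+-\rho_\nu^-$, $a_\nu=\rho_\nu^++\rho_\nu^-$ and $A_\nu=\ln(\rho_\nu^+/\rho_\nu^-)$, so that $j_\nu=a_\nu\tanh(A_\nu/2)$. The increments $g_\nu$ of the two forward transitions obey $g_E+g_C=1$. With sums over all bonds and both contacts,
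\[
D=\sum a_\nu g_\nu^2,\qquad\sum j_\nu g_\nu=J,\qquad\sum j_\nu A_\nu=vJ .
\]
The last relation is (\ref{eq:mean}) for $\phi=-(E+\ln P)/v$.

For $\lambda=2/v$ we complete the square:
\[
a_\nu g_\nu^2=2\lambda j_\nu g_\nu-\lambda^2j_\nu\tanh(A_\nu/2)+a_\nu\left[g_\nu-\lambda\tanh(A_\nu/2)\right]^2 .
\]
Discarding the last term would lead to the TUR (compare \cite{SHI21}). However, the two square brackets of a bond add up to at least $1-2\lambda>0$. Together these terms therefore contribute at least $\frac12(1-2\lambda)^2\min(a_E,a_C)$. With $\psi(A)=A-2\tanh(A/2)$ and $\zeta=(v-4)^2/8$ we obtain
\begin{equation}
D\ge\frac{2J}v+\frac2{v^2}\sum X_\nu,\qquad X_\nu=j_\nu\psi(A_\nu)+\zeta\min(a_E,a_C)\ge0 .
\label{eq:excess}
\end{equation}

Let $\gamma=\Gamma_C/\Gamma_E$, which is the same on all bonds of a QD. Suppose $j_C>0$. Then $a_C\ge j_C$, and $f_E\ge f_C$ gives $a_E\ge\rho_C^-/\gamma\ge j_Ce^{-A_C}/\gamma$. Using $\psi(A)\ge\max(0,A-2)$ for $A>0$ and $A+ze^{-A}\ge1+\ln z$, we find
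\[
X_C\ge c_Cj_C,\qquad c_C=\max\{0,\min[\zeta,\ln(\zeta/\gamma)-1]\}.
\]
For $j_C\le0$ this inequality is trivial. In the same way $1-f_C\ge1-f_E$ gives $X_E\ge c_Ej_E$, where $c_E$ has $1/\gamma$ in place of $\gamma$. For every $\gamma$,
\[
c_E+c_C\ge\min(\zeta,2\ln\zeta-2)=2\ln\zeta-2 .
\]
Both $j_E$ and $j_C$ sum to $J_i\ge0$ over the bonds of QD $i$. Hence $\sum X_\nu\ge(2\ln\zeta-2)J$. Inserting this in (\ref{eq:excess}) and using $4\ln8+4<13$ proves (\ref{eq:lower}).

\medskip
\emph{Separation of scales.} In all upper bounds only one QD is coupled to the collector. We use two kinds of limits.

First, $J$ and $D$ are continuous in the rates whenever the limiting process has one closed class. We write $E=KH_{\rm hard}+H_{\rm soft}$ and begin with $K\to\infty$. Jumps which raise $H_{\rm hard}$ are then forbidden, and jumps which lower it occur at the full rate. The other jumps have the Fermi rates of $H_{\rm soft}$. For $v=\infty$ the collector rates are not affected.

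Second, a group of QDs with $\Gamma_C^i=0$ can be made \emph{fast}, $\Gamma_E^i=\Lambda\to\infty$. The states of the reduced process are the closed classes of the fast motion. Slow rates are averaged with the stationary distribution of a class, and each slow jump is followed by fast relaxation. If the reduced process has one closed class, then $J$ and $D$ converge to its values.

To see this, write the generator with counting field $\chi$ as $\Lambda\mathbf M_f+\mathbf M_s(\chi)$. Zero is a semisimple eigenvalue of $\mathbf M_f$; let $\Pi$ be its projector. By degenerate perturbation theory \cite{KAT66}, the eigenvalues which stay bounded converge to those of $\Pi\mathbf M_s(\chi)\Pi$ on the range of $\Pi$, uniformly for small complex $\chi$. The eigenvalue which vanishes at $\chi=0$ is simple and hence analytic. Its derivatives $J$ and $D$ converge by Cauchy's formula.

Limits are always taken one after the other, so the final value is approached by arrays with finite parameters. The condition of one closed class need only be checked at the end, because a simple eigenvalue stays simple under small perturbations.

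\medskip
\emph{Three QDs.} Let $v=\infty$, $\Gamma_E^1=\Gamma_C^1=1$, $\Gamma_E^3=3$, and let QD 2 be fast. Take
\[
H_{\rm hard}=-7n_1-5n_2-3n_3+6n_1n_2+2n_1n_3+4n_2n_3 .
\]
Then $n_2=1-n_1$. For $(n_1n_3)$ there remain the transitions $00\to10$, $10\to00$, $11\to01$ with rate 1, and $10\to11$, $01\to00$ with rate 3. Exactly one electron passes between successive arrivals at $00$. The cycle times $t_c$ are independent, so $\alpha=\operatorname{Var}t_c/\langle t_c\rangle^2$.

We have $t_c=t_1+t_2+t_4[t_3<t_2]$, where the $t_k$ are independent exponential times with rates $1,1,3,3$. Here and below, a condition in square brackets stands for 1 if it holds and for 0 otherwise. The last term has mean $1/4$, variance $5/48$, and covariance $1/16$ with $t_2$. Thus $\langle t_c\rangle=9/4$ and $\operatorname{Var}t_c=107/48$, which completes (\ref{eq:few}).

\medskip
\emph{Electrostatic locks.} Larger arrays require a way to forbid selected jumps. Let $z_j$ be bits, each the occupation or the vacancy of a QD. Some of them are \emph{locked}: they shall flip only if a Boolean condition $F_j(z)$ holds. Let the $F_j$ be outputs of a circuit of two-input AND and OR gates acting on the literals $z_k,\neg z_k$, where the part feeding $F_j$ does not read $z_j$. We construct an integer-valued energy $H(z,w)\ge0$ of the form (\ref{eq:energy}), with a bounded number of auxiliary QDs $w$ per gate and per lock. Its zero sets $\Omega_z=\{w:H(z,w)=0\}$ have two properties:
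\begin{itemize}
\item[(i)] There is a $w^*(z)\in\Omega_z$ whose entries are constants or literals of locked bits. It can be reached from every $w$ by single flips which never raise $H$. In particular $\Omega_z$ is connected.
\item[(ii)] If $z'$ differs from $z$ only in the locked bit $j$, then $\Omega_z\cap\Omega_{z'}\ne\emptyset$ if and only if $F_j(z)=1$.
\end{itemize}

Give each gate with inputs $a,b$ a bit $y$. Impose the clauses $(\neg y\vee a)$ and $(\neg y\vee b)$ for AND, and $(\neg y\vee a\vee b)$ for OR. For each lock impose $(z_j\vee\neg z_j\vee y_j)$, where $y_j$ belongs to the output gate of $F_j$. Every literal in every clause receives a \emph{pointer} QD $\xi$. Each clause contributes the energy $\frac12(\sum\xi-1)(\sum\xi-2)$. If a literal is the vacancy $1-n$ of a QD, add $2\xi n$. If it is an occupation $n$, add $2\xi\mu+2(1-\mu)(1-n)$ with a new QD $\mu$. All couplings are repulsive. At $H=0$ each clause has one or two occupied pointers, and they lie on true literals.

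To prove (i), remove every nonzero term $2(1-\mu)(1-n)$ by filling $\mu$. Then remove every nonzero $2\xi\mu$ or $2\xi n$ by emptying $\xi$. Neither step raises $H$, and pointers now lie only on true literals. In a true clause their number can be brought to one or two, and they can then be moved among the true literals at no cost. A bit which carries no pointer flips at no cost once its QDs $\mu$ are filled.

Now reset the gate bits to zero, starting from the outputs. When $y$ is reset, every clause containing the literal $y$ has another true literal which can take the pointer. At the end all clauses are true. Place the pointers on $\neg y$ in the gate clauses and on the true one of $z_j,\neg z_j$ in the locks, and put $\mu=1-\xi$. This is $w^*$.

For (ii), a configuration in $\Omega_z\cap\Omega_{z'}$ has no pointer on $z_j$ or $\neg z_j$, so $y_j=1$. The gate clauses then imply $F_j(z)=1$. Conversely, let $F_j(z)=1$. Start from $w^*$, switch on the true gates feeding $F_j$ from the inputs upwards, and move the pointer of lock $j$ to $y_j$. Then $z_j$ carries no pointer and flips at no cost.

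\medskip
\emph{Upper bound at finite bias.} Let $v$ be large, and choose $\ell=2^{m-1}$ with $v^2\le\ell<2v^2$. Put
\[
R=2\ln v,\qquad\theta=\frac{v-2R}{2\ell-2}.
\]
There are two slow QDs. The transport QD $n_0$ has $\Gamma_E=\Gamma_C=\Gamma$, with $\Gamma$ fixed below. A timing QD with occupation $s$ has $\Gamma_E=2$. All other QDs are fast.

The occupations $x_1,\dots,x_m$ encode a position $r$ modulo $2\ell$ in the cyclic reflected Gray code, so that each step $r\leftrightarrow r+1$ flips one bit. For $0\le r<2\ell$ we permit this step only if $n_0=[r\ge\ell]$ and $s\equiv r+n_0\pmod2$. All other flips of $x$ are forbidden. The corresponding lock conditions are
\begin{align*}
F_1&:\ s=n_0=x_m,\\
F_j&:\ s\ne n_0=x_m,\quad x_1=\dots=x_{j-2}=0,\quad x_{j-1}=1\qquad(1<j<m),\\
F_m&:\ s\ne n_0,\quad n_0\ne x_{m-1},\quad x_1=\dots=x_{m-2}=0 .
\end{align*}
They need $O(m)$ gates in total, since the tests for initial zeros can be shared. We take $H_{\rm hard}=H$ and leave $s$ and $n_0$ unlocked.

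A second circuit of $O(m)$ NOR gates reads only $x$. It computes the binary digits of $r$, the brackets in (\ref{eq:soft}) below, $w^*(x)$, and their complements. A gate $c=\mathrm{NOR}(a,b)$ is represented by the energy $2c(a+b)+ab-a-b-c+1$, which is zero for the correct output and positive otherwise. For every $w_k$ we add $(w_k+c_k-1)^2$, where $c_k$ is the output $1-w_k^*$. The sum $Q$ of these energies is repulsive. For each $x$ it vanishes on exactly one configuration of the auxiliary QDs, and there $w=w^*$. Put
\begin{align}
H_{\rm soft}={}&B'Q-\theta r-(R-\theta)\big([r>0]+[r>\ell]\big)-vn_0[r=0]\nonumber\\
&+B\big(n_0[0<r<\ell]+(1-n_0)[r>\ell]+s[r=0]+(1-s)[r=\ell]\big).
\label{eq:soft}
\end{align}
Each bracket is available both as an occupation and as a vacancy, so every product can be made repulsive.

We let $K,\Lambda,B',B$ tend to infinity in this order. By (i) all closed fast classes lie in $H=0$, and each carries the Gibbs distribution of $H_{\rm soft}$. By (ii) there is one class $\mathcal C_r$ for each permitted step, containing the positions $r$ and $r+1$. The remaining classes are single positions which pay the energy $B$, and they become transient.

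Within $\mathcal C_r$ the energy drops from $r$ to $r+1$ by $R$ if $r=0,\ell$, and by $\theta$ otherwise. For $r=2\ell-1$ this follows from $2R+(2\ell-2)\theta=v$. At the positions $r\ne0,\ell$ the QD $s$ flips with rate 1 and links $\mathcal C_{r-1}$ to $\mathcal C_r$. At $r=\ell$ and $r=0$ the link is made by $n_0$, whose level there equals the Fermi energy of the emitter and of the collector, respectively.

We now count half a charge at each barrier, which changes the total only by a bounded amount. The ring is then invariant under $r\to r+\ell$ and folds to the sites $k=0,\dots,\ell-1$. Put $q=f(\theta)$, $p=1-q$, $u=p-q$ and $\epsilon=f(v)$. Ordinary links have the forward rate $p$ and the backward rate $q$, except that site 0 is left forwards at the rate $1-f(R)$. The link between sites $\ell-1$ and 0 has the rates
\[
\begin{array}{l|cc}
&\text{charge }+\frac12&\text{charge }-\frac12\\\hline
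\text{forward}&\Gamma p/2&\Gamma p\,\epsilon\\
\text{backward}&\Gamma f(R)(1-\epsilon)&\Gamma f(R)/2
\end{array}
\]
Define
\[
\beta=\Gamma pv^{-2}(\tfrac32-\epsilon),\qquad\beta'=\Gamma pv^{-2}(1-\epsilon),\qquad\beta''=\Gamma p\,\epsilon,
\]
and fix $\Gamma$ by $\Gamma p(\frac12+\epsilon)=u+\beta$. Give site 0 the weight $\omega=p/(1-f(R))\le1$ and all other sites the weight 1. Every link then carries the net flux $u$, so these weights are stationary. With $Z=\ell-1+\omega$ we have $ZJ=u/2+\beta'-\beta''$.

Both $u=\tanh(\theta/2)$ and $\Gamma$ are of order $1/v$. Hence $\beta,\beta',\beta''=O(v^{-3})$, and
\[
G\equiv\frac Ju=\frac{1+O(v^{-2})}{2\ell}
\]
is of order $v^{-2}$. Put $g_k=\phi(k)-\phi(k-1)$ for $k\ge1$ and $g_0=\frac12+\phi(0)-\phi(\ell-1)$. Eq.~(\ref{eq:poisson}) reads
\begin{align*}
pg_1-\beta g_0+\beta'&=\omega uG,\\
pg_{k+1}-qg_k&=uG\qquad(1\le k\le\ell-2),\\
(u+\beta)g_0-\beta''-qg_{\ell-1}&=uG .
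\end{align*}
Let $g^*=\max(G,|g_1|)$. The second line gives $|g_k|\le g^*$ for all $k\ge1$. The third line then gives $g_0=O(vg^*)$, and the first gives $g_1=O(g^*/v)$. For large $v$ it follows that $g^*=G$ and $g_0=O(1/v)$.

By (\ref{eq:noise}), $ZD\le(\ell-1)G^2+O(v^{-3})$. Since $ZJ$ is of order $1/v$ and $2\ell u=(v/2-R)(1+O(v^{-2}))$,
\[
\alpha\le\frac Gu+O(v^{-2})=\frac2{v-4\ln v}+O(v^{-2}).
\]
The array has $O(m)=O(\ln v)$ QDs. Together with (\ref{eq:lower}) this proves (\ref{eq:bias}).

\medskip
\emph{Upper bound for given $N$: the counter.} The previous array spends many QDs per counter bit. To prove (\ref{eq:size}) we store $m$ bits $x_j$ in $m$ QDs and let them share a controller of only $O(\ln^2m)$ QDs. From now on $v=\infty$ and $m$ is large.

Let $x^{(1)},x^{(2)},\dots$ be the words with $h=\lfloor m/2\rfloor$ ones, ordered by $\sum_j2^jx_j$. Exactly the first
\[
L=\binom{m-1}h\ge\frac{2^{m-1}}m
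\]
of them have $x_m=0$. Every word but the last begins with $0^a1^{b+1}0$ for a unique pair $a,b\ge0$. Its successor is obtained by replacing this prefix with $1^b0^{a+1}1$.

Let the instruction $+i$ change $x_i$ from 0 to 1, and let $-i$ do the reverse. An instruction is blocked if $x_i$ has the wrong initial value. For $a+b+2\le m$ consider the program
\begin{equation}
(+k,-k)_{k=1}^a,\quad+(a+b+2),\quad\big(-(a+k),+k\big)_{k=1}^b,\quad-(a+b+1).
\label{eq:program}
\end{equation}
Its first two parts test the zeros of the prefix $0^a1^{b+1}0$. Each of the positions $a+1,\dots,a+b+1$ is first touched by a removal, which tests the ones. Position $k\le b$ is always empty when $+k$ is reached in the third part. Thus the program runs to its end exactly on words with this prefix, and it produces the successor. It can be run backwards completely exactly on these successors.

Form a graph with two \emph{home} nodes $o_0,o_1$. For each $(a,b)$ and each $\pi\in\{0,1\}$, join $o_\pi$ to $o_{1-\pi}$ by a path of parity $\pi$ whose edges carry the instructions (\ref{eq:program}). The signs alternate. Hence the nodes divide into \emph{lower} nodes, which include the home nodes, and \emph{upper} nodes, such that crossing an edge upwards always fills a QD. A node is specified by $\pi,a,b$ and the number of executed instructions, that is by $O(\ln m)$ bits.

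The controller consists of the timing bit $s$, two bits $Y_0,Z_0$, and two registers. Register $\mathcal A$ holds a lower node, with a flag $\eta$ marking the home nodes, and two binary integers $Y_1,Y_2$. Register $\mathcal B$ holds an upper node and two binary integers $Z_1,Z_2$. Each integer has $\lceil3\log_2m\rceil+1$ bits. We say that the registers \emph{match} if their nodes are joined by an edge of a path of parity $s$, and
\[
Z_1-Y_1=i,\qquad Z_2-Y_2=i^2,
\]
where $\pm i$ is the instruction on that edge. This test takes a bounded number of additions and comparisons and one squaring, hence $O(\ln^2m)$ gates. Let $H$ be the lock energy for the following conditions:
\[
\begin{array}{l|l}
\text{bit}&\text{may flip if}\\\hline
\text{any bit of }\mathcal A&Y_0=Z_0=1\\
\text{any bit of }\mathcal B&Y_0=Z_0=0\\
Z_0&Y_0=0\text{ and the registers match}\\
Y_0&Z_0=1\text{ and the registers match}\\
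s&Y_0=Z_0=0\text{ and }\eta=1
\end{array}
\]

The $x_j$ have no locks. They are held by the checksums $S_0=\sum_jx_j-h$, $S_1=\sum_jjx_j$ and $S_2=\sum_jj^2x_j$ through the energy
\begin{align}
\Phi={}&M(S_0-Y_0)(S_0-Z_0)+2(S_1-Y_1)(S_1-Z_1)\nonumber\\
&-(S_2-Y_2)(S_0-Z_0)-(S_0-Y_0)(S_2-Z_2),
\end{align}
where $M$ is a sufficiently large integer. We store $x,Y_2,Z_2$ as occupations and $Y_0,Z_0,Y_1,Z_1,\eta$ as vacancies. Then all couplings in $\Phi$ are repulsive. For instance, the coefficient of $x_jx_k$ is $2[M-(j-k)^2]$. Put $H_1=K_0H+\Phi$ with $K_0>\max|\Phi|$.

Call a configuration with $H=0$ \emph{regular} if it is of one of two types:
\begin{itemize}
\item Lower: $Y_0=0$, $S_k=Y_k$ for $k=0,1,2$, and $\mathcal A$ holds a valid node. If $Z_0=1$, the registers match.
\item Upper: $Z_0=1$, $S_k=Z_k$ for $k=0,1,2$, and $\mathcal B$ holds a valid node. If $Y_0=0$, the registers match.
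\end{itemize}
The node named here is the current node. Regular configurations have $H_1=0$. We now list all flips out of them.

Let $\kappa=Z_0-Y_0\in\{0,1\}$, and let $x_j$ change by $\sigma=\pm1$ in a lower configuration or by $-\sigma$ in an upper one. Substitution gives the new energy
\begin{equation}
\Phi=M(1-\sigma\kappa)+\sigma\left\{\kappa j^2-2j(Z_1-Y_1)+Z_2-Y_2\right\}.
\end{equation}
This is positive for large $M$ unless $\kappa=\sigma=1$. In that case the registers match and $\Phi=(j-i)^2$. Thus only the addressed bit can flip, in the prescribed direction and at no cost. This flip exchanges the two types.

Controller flips which raise $H$ also raise $H_1$. For $\kappa=1$ the locks allow both $Y_0$ and $Z_0$ to flip, but flipping $Y_0$ in a lower or $Z_0$ in an upper configuration costs $M-i^2>0$. All other flips with $H=0$ preserve regularity.

Hence the regular set is closed under the dynamics with the hard energy $H_1$. Within it the system can overwrite the idle register, switch to $\kappa=1$, flip the addressed bit, and return to $\kappa=0$ at the neighboring node. It therefore walks reversibly on the paths of parity $s$, executing their instructions.

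All paths which do not fit the word are dead ends. At fixed $s\equiv k\pmod2$ there is consequently a connected class $\mathcal C_k$, $k\ge0$, whose only home positions are $x^{(k)}$ at $o_{k\bmod2}$ and $x^{(k+1)}$ at $o_{(k+1)\bmod2}$. For the first and the last class only one of these words exists. A flip of $s$ at the home position $x^{(k)}$ links $\mathcal C_{k-1}$ with $\mathcal C_k$.

\medskip
\emph{Upper bound for given $N$: transport and reset.} We add the transport QD $n_0$ with $\Gamma_E=\Gamma_C=1$, and two QDs $n',n''$. The QD $s$ is slow with $\Gamma_E=2$. The remaining QDs of the counter, now denoted by $n_j$, are fast, and $n',n''$ are faster still.

By (ii) there is a regular configuration $(n_j^0)$ with the word $x^{(1)}$ at $o_1$ in which $s$ flips at no cost. We take
\begin{align*}
H_{\rm hard}={}&H_1+K_1\sum_{j:\,n_j^0=0}n_0n_j+K_1\sum_{j:\,n_j^0=1}(1-n')(1-n_j)\\
&+K_2n'(2n_0-1)+K_3n_0(2n''-1),\\
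H_{\rm soft}={}&-\theta\Big\{\sum_j2^jx_j+2^{m+1}\eta(1-Z_0)\Big\}+Rn''(2x_m-1),
\end{align*}
with $K_1>2\max|H_1|$, $K_2>NK_1$ and $K_3>3K_2$. Here $\theta,R>0$ are new free parameters. All couplings are repulsive, and $N=m+O(\ln^2m)$.

Let $K\to\infty$ and eliminate $n',n''$, and then the fast QDs. There are two cases.

For $n_0=1$ we have $n'=n''=0$. The electron can leave only to the collector. The terms with $K_1$ drive every configuration of the fast QDs to $(n_j^0)$. After the electron has left, the counter is in $\mathcal C_0$ or $\mathcal C_1$, depending on $s$.

For $n_0=0$ we have $n'=1$, and the counter feels only the hard energy $H_1$. An electron can enter only when $n''=0$, so it enters at the rate $f(R(1-2x_m))$. This rate is positive in every configuration, regular or not. The classes $\mathcal C_k$ and the two states with $n_0=1$ therefore form the only closed class of the reduced process, and we restrict attention to it.

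Each $\mathcal C_k$ carries the Gibbs distribution of $H_{\rm soft}$ with $n''$ summed out. Now let $\theta\to\infty$. Because $\sum_j2^jx_j<2^{m+1}$, this distribution becomes uniform on the home configurations with $Z_0=0$ and the larger word of the class. There are at most $2^{N-m}$ of them, and by (ii) $s$ is free in at least one. Hence $\mathcal C_k\to\mathcal C_{k+1}$ occurs at a rate between $\lambda=2^{-(N-m)}$ and 1. Backward steps disappear, except from the last class, where the step leaves $x_m=1$ unchanged. Finally let $R\to\infty$. An electron then enters from $\mathcal C_k$ at the rate $[k\ge L]$.

The limiting process restarts whenever it arrives at $\mathcal C_1$, and it transfers exactly one electron per cycle. The cycle time consists of the $L-1$ independent exponential waiting times in $\mathcal C_1,\dots,\mathcal C_{L-1}$ and an independent remainder. The remainder comprises the entry, the exit, and possibly a stay in $\mathcal C_0$. Its mean is at least 2 and its second moment is at most $12/\lambda^2$. Therefore
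\[
\alpha=\frac{\operatorname{Var}t_c}{\langle t_c\rangle^2}\le\frac{L+11}{\lambda^2(L+1)^2}=O\big(m\,4^{N-m}\,2^{-m}\big).
\]
For a given large $N$ choose $m=N-\lceil C'\ln^2N\rceil$ with a sufficiently large constant $C'$, and fill up with idle QDs. Small $N$ are covered by enlarging $C$. This proves (\ref{eq:size}).

\paragraph{Conclusion}

We have determined the limits of shot noise suppression by Coulomb repulsion in the master equation model of a parallel QD array. The Coulomb dip of two QDs cannot pass $1/2$, but this restriction ends at three QDs. At large bias the optimal Fano factor decreases as $2^{-N+O(\ln^2N)}$, compared with $1/2$ for non-interacting parallel QDs and order $N^{-2}$ for non-interacting coherent chains. At finite bias the optimum exceeds the TUR by $8\ln v/v^2+O(v^{-2})$. This is the price of preventing tunneling through the wrong barrier when the couplings do not depend on energy.

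The lower bounds hold for every array described by the model. The optimal arrays need individually tuned interactions and widely separated rates, and they carry a small current, so they do not describe self-assembled samples. The exact minimum for three QDs, the subexponential factor in (\ref{eq:size}), and the coefficient of $v^{-2}$ in (\ref{eq:bias}) remain open.

\end{document}
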